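\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\CC{{\mathscr C}}\def\CF{{\mathscr F}}\def\CG{{\mathscr G}}
\def\CQ{{\mathscr Q}}\def\CV{{\mathscr V}}\def\F{{\mathbb F}}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\vect{\mathrm{vect}}\def\pr{\mathrm{pr}}\def\inj{\mathrm{in}}

\begin{document}
\title{With finite products, a groupoid suffices\\ only for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuhn proved that the category of finite vector spaces over $\F_q$ has the same linear representations as its core groupoid once $q$ is inverted. Street raised the problem of finding the categories which have the representations of a groupoid. We solve it, over every commutative ring, for all small categories with finite products or finite coproducts. Up to splitting idempotents and forming direct sums, Kuhn's examples are the only ones. We also prove a converse to Kov\'acs' theorem on matrix monoids: if the monoid algebra of $\End(X\times X\times X)$ is semisimple, then that monoid consists of the $3\times3$ matrices over a finite semisimple ring.
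\end{abstract}

\tableofcontents

\section*{Introduction}

Write $\CV$ for the category of modules over a non-zero commutative ring $R$, and $\vect_{\F}$ for the category of finite dimensional vector spaces over a field $\F$. When $\F$ is finite and its order is invertible in $R$, Kuhn \cite{Kuhn} showed that a functor $\vect_{\F}\to\CV$ amounts to a sequence of representations of the groups $\mathrm{GL}_n(\F)$. His input was a theorem of Kov\'acs \cite{Kovacs} on the algebra of the monoid of $n\times n$ matrices; see also Okni\'nski and Putcha \cite{OP}.

Say that a groupoid $\CG$ \emph{suffices for} a category $\CF$ over $R$ when there is an $R$-linear equivalence $[\CF,\CV]\simeq[\CG,\CV]$. Street \cite{Street} set out to find the categories for which some groupoid suffices. His Idempotent Axiom gives a sufficient condition covering both Kuhn's theorem and equivalences of Dold--Kan type \cite{LS}. For certain generalized Reedy categories with finite homsets, over a field, Li \cite{Li} has since given a criterion for the standard comparison functor to be an equivalence. These results are tests to be applied to a given category, and they leave open what the examples are.

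Many of the categories whose representations are studied have finite products or finite coproducts. Among them are free modules over any ring, finite sets, free groups, relations, and all algebraic theories. For this class we give the complete list (Theorem~\ref{main}). \emph{A groupoid suffices for such an $\CF$ over $R$ if and only if the idempotent completion of $\CF$ is a direct sum of categories $\vect_{\F}$, with each $\F$ a finite field whose order is invertible in $R$.} No additivity, factorization system or finiteness is assumed, and both the groupoid and the equivalence are arbitrary. Thus Kuhn's theorem characterizes finite vector spaces.

Kuhn had noted that the analogue of his theorem fails for finite sets and finite pointed sets. Djament and Gaujal \cite{DG} describe what replaces it over a finite ring. If $\CF$ is already known to be additive with finite homsets, and $R$ is a field of characteristic $0$, our conclusion is easy. The proof has one step for each of these three restrictions.

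In Section~\ref{addition} we construct the addition. Only the first three powers of an object are needed, and this yields the converse to Kov\'acs' theorem (Theorem~\ref{converse}). Two powers are not enough. In Section~\ref{models} we deal with arbitrary characteristic, using Dold--Kan normalization to show that linearized models of $\CF$ have no self-extensions. In Section~\ref{mainsec} we prove that the homsets are finite, using the finite support of central idempotents.

Section~\ref{addition} borrows from universal algebra the idea of studying operations which become the identity at one value of a parameter; see \cite{HM}. A classification of similar flavour, under a quite different hypothesis, is in \cite{KKS}. The use of $3\times3$ matrices to produce negatives is known for semirings; compare \cite{Ilin}. Linearized simplicial resolutions are a standard tool in functor homology; see \cite{DT}, and \cite{EA} for vanishing theorems over semi-additive categories.

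\section{Review of linearization}\label{review}

The categories $\CF$ and $\CG$ are always small, and $k$ is always a field. We write $R\CF$ for the free $R$-linear category on $\CF$, and $[f]$ for the basis element belonging to a morphism $f$. The \emph{support} of $\sum c_f[f]$ is the finite set of $f$ with $c_f\ne0$. A morphism $x$ of any category \emph{splits} when $xyx=x$ for some $y$.

Let $\widetilde\CF$ be the category obtained by splitting the idempotents of $\CF$. It has the same representations as $\CF$, and it has finite products if $\CF$ does. For a family of fields $(\F_s)_{s\in S}$, possibly empty, the objects of $\bigoplus_s\vect_{\F_s}$ are the families $(V_s)$ with $V_s\in\vect_{\F_s}$ and almost all $V_s$ zero. The morphisms are the families of linear maps.

Let $\CQ$ denote completion under finite direct sums and retracts. A groupoid $\CG$ suffices for $\CF$ precisely when $\CQ R\CF\simeq\CQ R\CG$; see \cite[Section 2]{Street}. In that case it also suffices for $\CF^{\mathrm{op}}$. Tensoring the homs shows that it suffices over each residue field of $R$ as well. We therefore work over $k$ until the main theorem.

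\begin{lemma}\label{split}
Let $f,g:X\to Y$ be morphisms in a category $\CF$ with finite products.
\begin{itemize}
\item[(i)] If $[f]$ splits in $k\CF$ then $f$ splits in $\CF$.
\item[(ii)] If $[(1,f)]-[(1,g)]:X\to X\times Y$ splits in $k\CF$ then there is $\varepsilon:X\to X$ such that $f\varepsilon=g\varepsilon$, and $\varepsilon z=z$ whenever $fz=gz$.
\end{itemize}
\end{lemma}
\begin{proof}
If $[f]y[f]=[f]$ then $fhf=f$ for some $h$ in the support of $y$. This proves (i).

For (ii), call the given difference $x$, suppose $xyx=x$, and put $\xi=1-yx=\sum c_u[u]$. The equation $x\xi=0$ reads $\sum c_u[(u,fu)]=\sum c_u[(u,gu)]$. So $fu=gu$ for all $u$ in the support of $\xi$. Define a linear form $\sigma$ on $k\CF(X,X)$ by putting $\sigma[u]=1$ if $uz=z$ for every $z$ with $fz=gz$, and $\sigma[u]=0$ otherwise. Then $\sigma([t]x)=0$ for all $t:X\times Y\to X$, so $\sigma(\xi)=1$. Take $\varepsilon$ in the support of $\xi$ with $\sigma[\varepsilon]=1$.
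\end{proof}

We call such an $\varepsilon$ an \emph{equalizing idempotent} for $f$ and $g$.

A \emph{nondegenerate trace} on a $k$-linear category is a family of linear forms $\tau$ on the endomorphism algebras such that $\tau(xy)=\tau(yx)$, and each $x\ne0$ has $\tau(yx)\ne0$ for some $y$. It restricts to full subcategories and extends, by matrix traces, to the completion under $\CQ$. Suppose $k\CC$ has such a trace and $\CC$ has finite homsets. Then $k\CC(X,Y)$ and $k\CC(Y,X)$ are dual spaces, so
\begin{equation}\label{count}
|\CC(X,Y)|=|\CC(Y,X)|.
\end{equation}

Suppose now that $\CF$ has finite products and that a groupoid suffices for it over $k$. Fix a $k$-linear equivalence
\begin{equation}\label{equiv}
[\CF,\CV]\simeq\prod_{i\in I}kG_i\text{-}\mathrm{Mod},\qquad F\mapsto(F^i)_{i\in I},
\end{equation}
where the $G_i$ are groups. Put $P_X=k\CF(X,-)$. This is a finitely generated projective, so the $P_X^i$ are finitely generated projective modules and almost all are zero. By Yoneda, $x\in k\CF(X,Z)$ is a morphism $P_Z\to P_X$, and so has components $x^i$. Let $L_i$ be the functor corresponding to the module $kG_i$ placed at $i$. Call a functor \emph{finite} when its values are finite dimensional.

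\begin{lemma}\label{G} In this situation the following hold.
\begin{itemize}
\item[G1.] $k\CF$ has a nondegenerate trace, and the terminal object of $\CF$ is a zero object.
\item[G2.] For each finite $J\subseteq I$ there are $Y$ and $m$ such that every $L_i$ with $i\in J$ is a retract of $P_Y^{\oplus m}$. A functor $F$ is finite if and only if every $F^i$ is finite dimensional.
\item[G3.] For each $X$ there are an object $Y$ and idempotents $e_Z\in k\CF(Z,Z)$, natural in $Z$, such that $e_X=1$ and every morphism in the support of every $e_Z$ factors through $Y$.
\item[G4.] For $w:X\to Z$ in $\CF$, these conditions are equivalent:
\begin{itemize}
\item[(a)] $[w]^i=0$ whenever $G_i$ is infinite;
\item[(b)] the set $\CF(Z,W)w$ is finite for all $W$;
\item[(c)] the set $w\CF(W,X)$ is finite for all $W$.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
The coefficient of the identity is a nondegenerate trace on a linearized groupoid, and it transfers to $k\CF$. It pairs $k\CF(1,X)$ nondegenerately with the one-dimensional space $k\CF(X,1)$. This gives G1.

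Each $L_i$ is a retract of a finite sum of representables. As there is a zero object, any finitely many objects are retracts of their product. This gives the first part of G2. The second follows from $F^i=\Hom(L_i,F)$ and $FX=\Hom(P_X,F)$.

For G3, take $J=\{i:P_X^i\ne0\}$ and $Y$ as in G2. Let $e_Z$ be the projection of $P_Z$ onto its components in $J$. Its image is a retract of a finite sum of copies of $P_Y$, so $e_Z$ is a sum of composites through $Y$.

The sets in (b) and (c) are bases of $[w]\circ\Hom(P_W,P_Z)$ and $\Hom(P_X,P_W)\circ[w]$. Under (a), these spaces involve only finitely many components, all with $G_i$ finite, so they are finite dimensional. Conversely, by G2, condition (b) makes $[w]\circ\Hom(L_i,P_Z)$ finite dimensional, and (c) does the same for $\Hom(P_X,L_i)\circ[w]$. These are submodules of a free left and a free right $kG_i$-module respectively. When $G_i$ is infinite, a finite dimensional submodule of a free module is zero. In either case we obtain $[w]^i=0$.
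\end{proof}

Call $w$ \emph{thin} when it satisfies the conditions of G4. By (a), a composite with a thin factor is thin. By (c), a finite product of thin morphisms is thin. Applying G4 to identity morphisms, we see that $\CF$ has finite homsets if and only if all the $G_i$ are finite.

\section{Addition from three factors}\label{addition}

In this section $\CF$ is any category with finite products in which idempotents split. Fix an object $X$, put $A=\End(X)$, and let $\CC$ be the full subcategory of retracts of $X^3$. It contains the product of any one, two or three retracts of $X$. We make the following assumption.

\medskip
\noindent\textbf{Cube Axiom.}
\begin{itemize}
\item[c0.] $\End(X^3)$ is finite and $k\CC$ has a nondegenerate trace;
\item[c1.] every morphism of $\CC$ splits;
\item[c2.] every pair of morphisms $X^2\to X$ has an equalizing idempotent.
\end{itemize}

\begin{lemma}\label{zero} The category $\CC$ has a zero object.
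\end{lemma}
\begin{proof}
Choose a retract $O$ of $X$ with $H=\End(O)$ as small as possible. The only idempotent of the finite monoid $H$ is $1$, so $H$ is a group. Every $W\in\CC$ has a morphism to $O$, so every morphism $O\to W$ is monic.

Put $\nu=\sum_{h\in H}[h]$. For $f,f':O\to W$ and $g:W\to O$ we have $[g]([f]-[f'])\nu=0$. Nondegeneracy gives $[f]\nu=[f']\nu$, whence $f'\in fH$. Taking $W=O^2$, $f=(1,1)$ and $f'=(1,h)$ shows that $H$ is trivial. So $|\CC(O,W)|\le1\le|\CC(W,O)|$, and \eqref{count} completes the proof.
\end{proof}

We describe morphisms by formulas whose variables stand for morphisms out of an arbitrary object of $\CC$. Every morphism preserves $0$. The \emph{axes} of a product are the inclusions of the factors with the other coordinates $0$.

\begin{lemma}\label{ring}
Let $U$ be a retract of $X$ with an operation $+:U^2\to U$ such that $x+0=x=0+x$. Then $B=\End(U)$ is a ring under $+$ and composition. For $1\le m\le3$, each morphism $U^m\to U$ is uniquely of the form $b_1x_1+\dots+b_mx_m$ with $b_j\in B$.
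\end{lemma}
\begin{proof}
Bracket sums from the left. The $b_j$ are recovered by restriction to the axes, and \eqref{count} gives $|\CC(U^m,U)|=|B|^m$. This proves the last sentence, and shows that such a morphism is determined by its restrictions to the axes. Hence $+$ is commutative and associative, and $b(x+y)=bx+by$. So $B$ is a semiring and $\End(U^3)$ is the monoid of $3\times3$ matrices over it.

As $B$ is finite, some $\omega=n\cdot1$ with $n\ge1$ satisfies $\omega+\omega=\omega$. It is central and $\omega^2=\omega$. By c1, the matrix
\[
f=\begin{bmatrix}0&\omega&\omega\\ \omega&0&\omega\\ \omega&\omega&0\end{bmatrix}
\]
satisfies $fgf=f$ for some $g$. The $i$th diagonal entry gives $\sum_{j,l\ne i}\omega g_{jl}=0$. Each summand $s$ has $s+s=s$, and then $s+s'=0$ implies $s=s+s+s'=0$. Every pair $j,l$ avoids some $i\in\{1,2,3\}$, so $\omega g=0$. Hence $f=0$. Thus $n\cdot1=0$, and $B$ has negatives.
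\end{proof}

To find an operation $+$, we first show that two variables can always be merged into one.

\begin{lemma}\label{merge}
Each $t:X^3\to X$ has the form $t(y,y',x)=r(u(y,y'),x)$ for some $u,r:X^2\to X$.
\end{lemma}
\begin{proof}
Suppose $\xi\in k\CC(X,X^2\times X)$ is orthogonal, under the trace pairing, to all the elements $[r(u\times1)]$. Varying $r$ gives $[u\times1]\xi=0$ for all $u$. Write $\xi=\sum_{a\in A}\xi_a\otimes[a]$ with $\xi_a\in k\CC(X,X^2)$. Then $[u]\xi_a=0$ for all $u$, so $\xi_a=0$. Therefore the basis elements $[r(u\times1)]$ span $k\CC(X^3,X)$, and must make up the whole basis.
\end{proof}

\begin{lemma}\label{shear}
If $t:X^2\to X$ satisfies $t(0,x)=x$, then $(y,x)\mapsto(y,t(y,x))$ is an automorphism of $X^2$.
\end{lemma}
\begin{proof}
Let $T$ be the finite non-empty set of all such $t$. Write $t\preceq r$ when $t(y,x)=r(ay,x)$ for some $a\in A$; this is a preorder on $T$. For $t,t'\in T$, Lemma~\ref{merge} gives
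\begin{equation}\label{compose}
t(y,t'(y',x))=r(u(y,y'),x).
\end{equation}
Putting $y=y'=0$ shows $r\in T$. Putting just one of them equal to $0$ shows $t\preceq r$ and $t'\preceq r$. So $T$ has a greatest element.

Consequently there are a retract $U$ of $X$ and a morphism $s:U\times X\to X$, with $s(0,x)=x$, such that every member of $T$ is $s(ay,x)$ for some $a:X\to U$. Choose them with $\End(U)$ as small as possible. Consider the monoid
\[
H=\{h\in\End(U): s(hy,x)=s(y,x)\}.
\]
Splitting a non-identity idempotent of $H$ would give a smaller choice of $U$. So $H$ is a group.

Let $\rho:X\to U$ be a retraction. Apply \eqref{compose} with $t(y,x)=t'(y,x)=s(\rho y,x)$, express $r$ in terms of $s$, and restrict to $U$. We obtain $v:U^2\to U$ with $s(y,s(y',x))=s(v(y,y'),x)$. Both $h=v(-,0)$ and $h'=v(0,-)$ lie in $H$. Define $y+y'=v(h^{-1}y,h'^{-1}y')$. Then $0$ is a unit for $+$, and
\[
s(y,s(y',x))=s(y+y',x).
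\]
By Lemma~\ref{ring} there are negatives for $+$. So $(y,x)\mapsto(y,s(ay,x))$ has inverse $(y,x)\mapsto(y,s(-ay,x))$.
\end{proof}

\begin{proposition}\label{cube}
Under the Cube Axiom, restriction to the axes is a bijection $\CC(X^2,X)\to A\times A$. The operation $+$ corresponding to $(1,1)$ makes $A$ a finite semisimple ring whose order is non-zero in $k$, and $\End(X^3)\cong M_3(A)$.
\end{proposition}
\begin{proof}
Suppose $f,g:X^2\to X$ agree on the axes. An equalizing idempotent $\varepsilon=(\varepsilon_1,\varepsilon_2)$ for them fixes both axes. Since $\varepsilon_1(x,0)=x$, Lemma~\ref{shear} shows that
\[
\alpha(x,y)=(\varepsilon_1(x,y),y)
\]
is invertible. Also $\alpha(0,y)=(0,y)$. Hence $\varepsilon\alpha^{-1}(x,y)=(x,t(x,y))$ with $t(0,y)=y$. By Lemma~\ref{shear} again, $\varepsilon\alpha^{-1}$ is invertible. So $\varepsilon$ is invertible and $f=g$. Restriction is therefore injective, and it is bijective by \eqref{count}.

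Now Lemma~\ref{ring} applies with $U=X$. The finite ring $A$ is von Neumann regular by c1, and so is semisimple. Finally, let $\xi\ne0$ be the sum of all the basis elements of $k\CC(X,X^2)$. Each $h:X^2\to X$ induces an additive map $A^2\to A$, whose kernel has order divisible by $|A|$. If $|A|$ were $0$ in $k$, we would have $[h]\xi=0$ for all $h$, contrary to c0.
\end{proof}

\begin{corollary}\label{glue}
Suppose every object $X$ of $\CF$ satisfies the Cube Axiom and admits a morphism $1\to X$. Then $\CF\simeq\bigoplus_s\vect_{\F_s}$ for finite fields $\F_s$ whose orders are non-zero in $k$.
\end{corollary}
\begin{proof}
The terminal object is a retract of each $X$, so it is a zero object by Lemma~\ref{zero}. Any three objects $U,U',W$ are retracts of their product $X$. The restriction map
\[
\CF(U\times U',W)\to\CF(U,W)\times\CF(U',W)
\]
is then a retract of the bijection in Proposition~\ref{cube}, and so is bijective. Thus products are biproducts. The commutative monoid $\CF(U,W)$ is a retract of the group $\End(X)$, so $\CF$ is additive.

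Its endomorphism rings are finite and semisimple, and its idempotents split. So each object is a finite direct sum of objects whose endomorphism rings are finite division rings, hence fields. A non-zero morphism between two such objects splits, and is therefore invertible.
\end{proof}

\section{Models and cosimplicial sets}\label{models}

We now verify the Cube Axiom when a groupoid suffices and the homsets are finite. The first lemma is folklore.

\begin{lemma}\label{cosimplicial}
For any cosimplicial set $S$, the cochain complex $kS$ has no cohomology in positive degrees.
\end{lemma}
\begin{proof}
By normalization \cite[Section 8.3]{Weibel}, applied in the opposite of the category of vector spaces, we may use the complex
\[
N^n=kS^n\Big/\sum_{i=1}^n d^i(kS^{n-1})
\]
with differential induced by $d^0$. A basis of $N^n$ consists of the $x\in S^n$ outside the images of $d^1,\dots,d^n$. Since $d^0$ is injective on $S^n$, the cocycles are spanned by those basis elements $x$ for which $d^0x=d^iy$ for some $y$ and some $i\ge1$.

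Take such an $x$, with $n\ge1$. If $i\ge2$, applying $s^0$ gives $x=d^{i-1}s^0y$, which is excluded. So $i=1$, and applying $s^0$ gives $x=y$. Then $x=s^1d^1x=s^1d^0x=d^0s^0x$ is a coboundary.
\end{proof}

A \emph{model} of $\CF$ is a functor $M:\CF\to\mathrm{Set}$ preserving finite products. The representables $h^X=\CF(X,-)$ are models. Images and reflexive coequalizers of models, formed pointwise, are again models.

\begin{proposition}\label{projective}
Suppose $\CF$ has finite products and finite homsets, and a groupoid suffices for it over $k$. If a model $M$ is a quotient of some $h^X$, then $kM$ is projective and injective in $[\CF,\CV]$.
\end{proposition}
\begin{proof}
Take $Y$ and $e$ for $X$ as in G3. Then $e$ acts as the identity on $P_X$ and on its quotient $kM$.

Evaluation at $Y$, from models with finite values to finite sets, has the left adjoint $S\mapsto h^{Y^S}$. The resulting comonad gives an augmented simplicial object $h^{Z^\bullet}\to M$, where $Z^\bullet$ is a cosimplicial object of $\CF$. It is contractible after evaluation at $Y$; see \cite[Section 8.6]{Weibel}. So the augmented complex $P_{Z^\bullet}\to kM$ is exact at $Y$, as is its direct summand $eP_{Z^\bullet}\to kM$.

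Each homology functor $H$ of this summand has $HY=0$, and $e$ acts on it as the identity. As each $e_Z$ is a sum of composites through $Y$, we get $H=0$. So the summand is a projective resolution of $kM$. By Yoneda and Lemma~\ref{cosimplicial},
\[
\Ext^n(kM,kM)=H^n\bigl(kM(Z^\bullet)\bigr)=0\qquad(n>0).
\]

Each $N=(kM)^i$ is thus a finite dimensional module over the finite group $G=G_i$ with no higher self-extensions. Such a module is projective, by the following standard argument. For finite dimensional $N'$, the Evens--Venkov theorem \cite{Evens} says that $\Ext^*(N,N')=H^*(G,\Hom_k(N,N'))$ is finitely generated over $H^*(G,k)$. The action factors through $\Ext^*(N,N)$, so $\Ext^n(N,N')=0$ for large $n$. Taking $N'$ to be the sum of the simple modules shows that $N$ has finite projective dimension. Since $kG$ is self-injective, $N$ is projective and injective.
\end{proof}

\begin{proposition}\label{homfinite}
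Under the hypotheses on $\CF$ in Proposition~\ref{projective}, $\widetilde\CF\simeq\bigoplus_s\vect_{\F_s}$ for finite fields $\F_s$ whose orders are non-zero in $k$.
\end{proposition}
\begin{proof}
We may assume $\CF=\widetilde\CF$. Condition c0 and the zero object come from G1.

For $f:X\to Z$, the image of $[f]:P_Z\to P_X$ is $kM$, where $M$ is the image of $h^Z\to h^X$. It is projective and injective, so $[f]$ splits. Lemma~\ref{split}(i) gives c1.

For $f,g:X\to Z$, the morphisms $(1,f)$ and $(1,g)$ have a common retraction. So they induce a reflexive pair $h^{X\times Z}\rightrightarrows h^X$, whose coequalizer $M$ is a model. The cokernel of $[(1,f)]-[(1,g)]:P_{X\times Z}\to P_X$ is $kM$. A morphism between projectives with projective cokernel splits. Lemma~\ref{split}(ii) gives c2, and Corollary~\ref{glue} applies.
\end{proof}

\section{Main theorem}\label{mainsec}

Let $\CF$ be any category with finite products and an equivalence \eqref{equiv}. Our aim is to prove that the $G_i$ are finite. We shall construct a quotient of $\CF$ to which Proposition~\ref{homfinite} applies, and then use its linear algebra to find thin morphisms in $\CF$.

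For parallel morphisms, write $f\equiv g$ when $Ff=Fg$ for every finite functor $F$. Let $\overline\CF$ be the quotient category.

\begin{lemma}\label{quotient}
The category $\overline\CF$ has finite homsets and finite products, and $\CF\to\overline\CF$ preserves finite products.
\end{lemma}
\begin{proof}
If $F$ is finite then so is $F(-\times W)$. Hence $f\equiv g$ implies $f\times1_W\equiv g\times1_W$. As $(f,f')$ is the composite of the diagonal with $1\times f'$ and $f\times1$, pairing respects $\equiv$. This proves the assertions about products.

Fix $X$, take $Y$ and $e$ as in G3, and let $c(Z)$ be the size of the support of $e_Z$. For $f:X\to Z$ we have $e_Z[f]=[f]e_X=[f]$. So $f=uf$ for some $u$ in that support. Hence there are $a_j:Y\to Z$ with
\begin{equation}\label{cover}
\CF(X,Z)=\bigcup_{j=1}^{c(Z)}a_j\,\CF(X,Y).
\end{equation}

Let $F$ be finite, and let $B$ be the image of $\CF(X,Y)$ in the finite dimensional space $E=\Hom_k(FX,FY)$. By \eqref{cover} with $Z=Y^2$, the set $B\times B$ is covered by the images of $B$ under $c(Y^2)$ linear maps $E\to E\times E$. So the dimension $d$ of the Zariski closure of $B$, over an algebraic closure of $k$, satisfies $2d\le d$. Thus $B$ is finite. The same covering now gives $|B|^2\le c(Y^2)|B|$.

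By \eqref{cover}, $F$ takes at most $c(Z)c(Y^2)$ values on $\CF(X,Z)$. This bound is independent of $F$. Any finite set of inequivalent morphisms is separated by a single finite functor, since we may take direct sums. So the bound holds for $\overline\CF(X,Z)$.
\end{proof}

\begin{lemma}\label{quotientgroupoid} A groupoid suffices for $\overline\CF$ over $k$.
\end{lemma}
\begin{proof}
The functors $\overline P_Y=k\overline\CF(Y,-)$ are finite. Hence a functor $F$ factors through $\overline\CF$ if and only if it is a sum of finite subfunctors. By G2, this means that each $F^i$ is \emph{locally finite}, that is, a sum of finite dimensional submodules.

Fix $i$, and let $L_i$ be a retract of $P_Y^{\oplus m}$. Every cyclic finite dimensional $G_i$-module is a quotient of $P_Y^{\oplus m}$, hence of $\overline P_Y^{\oplus m}$, hence of the finite dimensional module $N=(\overline P_Y^{\oplus m})^i$. So $N\ne0$, and its annihilator kills every locally finite module.

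Let $\overline G_i$ be the image of $G_i$ in $\End_k(N)$. Since the annihilator kills $N\otimes N$, a relation $\sum c_g\,g=0$ among elements of $\overline G_i$ implies $\sum c_g\,g\otimes g=0$. Suppose $g=\sum_{j=1}^nc_jg_j$, with the $g_j$ independent and the $c_j$ non-zero. Then
\[
\sum_{j,l}c_jc_l\,g_j\otimes g_l=\sum_jc_j\,g_j\otimes g_j,
\]
which forces $n=1$ and $g=g_1$. So $\overline G_i$ is linearly independent, and hence finite. The locally finite $G_i$-modules are therefore exactly the $\overline G_i$-modules, and $[\overline\CF,\CV]\simeq\prod_ik\overline G_i\text{-}\mathrm{Mod}$.
\end{proof}

By Proposition~\ref{homfinite}, the idempotent completion of $\overline\CF$ is of the form $\bigoplus_s\vect_{\F_s}$. For each $s$ we obtain a full functor $\pi_s:\CF\to\vect_{\F_s}$ which preserves finite products and is not identically zero.

The next lemma extracts thin morphisms from the first rows and columns of a central element. Write $\pr_1,\pr_2$ for the projections of a product and $\inj_1=(1,0)$ for its first axis. For $v:Z\times Z\to Z\times W$, put
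\[
\gamma[v]=[\pr_1v]\otimes[v\,\inj_1],
\]
and extend $\gamma$ linearly.

\begin{lemma}\label{casimir}
Let $e$ be a natural endomorphism of the identity functor of $k\CF$. If $[\rho]\otimes[\kappa]$ has non-zero coefficient in $\gamma(e_{Z\times Z})$, then $\pr_2\kappa:Z\to Z$ is thin.
\end{lemma}
\begin{proof}
Fix an object $W'$ and put $W=Z\times W'$. For $f:Z\to W'$, let $g=(1,f):Z\to W$. Apply $\gamma$ to the equation
\[
[1\times g]\,e_{Z\times Z}=e_{Z\times W}\,[1\times g].
\]
The left side becomes $\gamma(e_{Z\times Z})$ with $1\times g$ applied to each second tensor factor. As $1\times g$ is monic, $[\rho]\otimes[(1\times g)\kappa]$ occurs in it with non-zero coefficient. On the right side, $(1\times g)\inj_1=\inj_1$. So each second tensor factor there is $[u\,\inj_1]$ for some $u$ in the support of $e_{Z\times W}$.

Thus $(1\times g)\kappa$ lies in a finite set which does not depend on $f$. Its last coordinate is $f\,\pr_2\kappa$, so $\pr_2\kappa$ satisfies G4(b).
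\end{proof}

\begin{lemma}\label{enough} For each $s$ there is a thin morphism $w_s$ with $\pi_s(w_s)\ne0$.
\end{lemma}
\begin{proof}
Put $\pi=\pi_s$. Choose $X$ with $\pi X\ne0$, and take $Y$ and $e$ as in G3. Let $\bar e_Z$ be the image of $e_Z$ in the monoid algebra $k\End(\pi Z)$. As $\pi$ is full, these elements are natural with respect to all linear maps. In particular, their supports are closed under conjugation.

The maps in these supports have rank at most $\dim\pi Y$. Let $r$ be the largest rank occurring, for any $Z$. Since $e_X=1$, we have $r\ge1$. If rank $r$ occurs at $Z$, then the equation $\bar e_{Z\times Z}[\inj_1]=[\inj_1]\bar e_Z$ shows that it occurs at $Z\times Z$. So we can choose $Z$ such that $V=\pi Z$ has dimension at least $2r$ and the support of $\bar e_{Z\times Z}$ contains a map $v$ of rank $r$.

Choose a subspace of $V\oplus V$, of dimension $\dim V$, containing the image of $v$ and a complement to its kernel. This subspace has a complement inside the kernel. So, for some $a:V\to V$ of rank $r$, the map $v$ is conjugate to the first of the matrices
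\[
\begin{bmatrix}a&0\\0&0\end{bmatrix},\qquad
\begin{bmatrix}a&0\\a&0\end{bmatrix},\qquad
\begin{bmatrix}a&0\\a&b\end{bmatrix}.
\]
The second is conjugate to the first by a shear, so it lies in the support. The third has rank $r+\operatorname{rank}b$, so it lies outside the support when $b\ne0$.

Thus the second matrix is the only member of the support with its first row and first column. That row and column therefore have non-zero coefficient in the image of $\gamma(e_{Z\times Z})$ under $\pi$. So some $[\rho]\otimes[\kappa]$ lying over them has non-zero coefficient in $\gamma(e_{Z\times Z})$. By Lemma~\ref{casimir}, $w_s=\pr_2\kappa$ is thin, and $\pi(w_s)=a\ne0$.
\end{proof}

\begin{proposition}\label{finite}
If $\CF$ has finite products and a groupoid suffices for it over $k$, then $\CF$ has finite homsets.
\end{proposition}
\begin{proof}
The image of an object $X$ in $\bigoplus_s\vect_{\F_s}$ is a sum of lines, of types $s_1,\dots,s_n$ say. The identity of a line of type $s$ factors through the image of $w_s$. By fullness, there are $a,b$ in $\CF$ such that
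\[
w=a\,(w_{s_1}\times\dots\times w_{s_n})\,b\equiv1_X,
\]
and $w$ is thin.

Suppose $G_i$ is infinite. Let $F$ be the finite functor corresponding to the trivial module $k$ placed at $i$. Then $Fw=0$ by G4(a), while $Fw=1_{FX}$ because $w\equiv1_X$. So $FX=0$ for every $X$, a contradiction. Hence every $G_i$ is finite.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a non-zero commutative ring, and let $\CF$ be a small category which has finite products or has finite coproducts. The following are equivalent:
\begin{itemize}
\item[(i)] some groupoid suffices for $\CF$ over $R$;
\item[(ii)] the core groupoid of $\widetilde\CF$ suffices for $\CF$ over $R$;
\item[(iii)] $\widetilde\CF\simeq\bigoplus_s\vect_{\F_s}$ for a family of finite fields whose orders are invertible in $R$.
\end{itemize}
\end{theorem}
\begin{proof}
Each condition is invariant under passing to $\CF^{\mathrm{op}}$, so we may assume that $\CF$ has finite products. Clearly (ii) implies (i).

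Assume (i). Propositions~\ref{finite} and \ref{homfinite} apply over every residue field of $R$. They show that $\widetilde\CF$ has the stated form, and that no $|\F_s|$ lies in a maximal ideal. This is (iii).

Assume (iii). For a single field $\F$, let $\CG$ be the core of $\vect_\F$. Kuhn \cite[Section 2]{Kuhn} uses Kov\'acs' theorem to obtain idempotents $p_V\in R\End(V)$ with two properties. First, $V\mapsto(V,p_V)$ is a fully faithful functor $R\CG\to\CQ R\,\vect_\F$. Second, each object of $\vect_\F$ is a finite direct sum of objects in its image. Both properties pass to finite products of categories on tensoring the idempotents. They then pass to the directed union $\bigoplus_s\vect_{\F_s}$, which gives (ii).
\end{proof}

\begin{corollary}\label{theories}
A groupoid suffices over $R$ for a one-sorted algebraic theory if and only if it is the theory of modules over a finite semisimple ring whose order is invertible in $R$. In particular, these are the only rings whose finitely generated free modules satisfy an analogue of Kuhn's theorem.
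\end{corollary}
\begin{proof}
Let $X$ be the generating object. Under (iii), $\End(X)$ is such a ring, and the morphisms $X^m\to X^n$ are the matrices over it. Conversely, the finitely generated projective modules over such a ring satisfy (iii).
\end{proof}

\begin{remark}
The hypothesis on products cannot be dropped: the core suffices over every $R$ for finite sets and partial bijections \cite{LS,Street}. On the other hand, the theorem applies to every small abelian category. So the transport of promonoidal structure in \cite[Section 5]{Street}, which is set up for an abelian category whose core suffices, is available exactly for the categories in (iii).
\end{remark}

\section{Semisimplicity and matrix monoids}

We use the theorem of Zel'manov \cite{Zelmanov} that a monoid is finite if its algebra over a field is right artinian. It serves only to remove a finiteness hypothesis from the statements of this section.

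\begin{theorem}\label{converse}
Let $X$ be an object of a category with finite products. If the monoid algebra $k\End(X^3)$ is semisimple, then an operation $X^2\to X$ makes $A=\End(X)$ a finite semisimple ring, and $\End(X^3)\cong M_3(A)$. When $k$ has characteristic $0$, the converse holds.
\end{theorem}
\begin{proof}
We may split idempotents. The monoid $\End(X^3)$ is finite by Zel'manov's theorem. A finite dimensional semisimple algebra is symmetric, so it has a nondegenerate trace. Also, every morphism between its modules splits. As $k\CC$ is a full subcategory of $\CQ k\End(X^3)$, Lemma~\ref{split} gives the Cube Axiom, and Proposition~\ref{cube} applies.

Conversely, $kM_3(A)$ is a tensor product of algebras $kM_n(\F)$ with $\F$ finite. In characteristic $0$ these are semisimple \cite{Kovacs,OP}, and so is their tensor product.
\end{proof}

\begin{example}
For a group $\Gamma$, the algebra $\mathbb Q\End(\Gamma^3)$ is semisimple if and only if $\Gamma$ is finite abelian of squarefree exponent. Indeed, a homomorphism $\Gamma^2\to\Gamma$ which is the identity on both axes is the multiplication, so $\Gamma$ must be abelian. An abelian group with finite endomorphism ring has bounded exponent, so it is a direct sum of cyclic groups, and hence finite. That ring is semisimple exactly when the exponent is squarefree.
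\end{example}

\begin{example}
The exponent $3$ cannot be lowered. Let $X$ be the two-element join semilattice with zero, so that $\End(X^2)$ is the monoid of $2\times2$ Boolean matrices. It is regular. Besides its zero and its two units, it has $\mathscr J$-classes of sizes $9$ and $4$, with trivial maximal subgroups and sandwich matrices
\[
\begin{bmatrix}1&0&1\\0&1&1\\1&1&1\end{bmatrix},\qquad
\begin{bmatrix}1&0\\0&1\end{bmatrix}.
\]
Both are invertible, so $\mathbb Q\End(X^2)$ is semisimple \cite[Section 5.4]{Steinberg}. The only monoid $M_2(A)$ with $16$ elements, for a ring $A$, is $M_2(\F_2)$, and that has six units.
\end{example}

We end with a Maschke theorem for algebraic theories. Its ``if'' part is due to Kuhn for one field; for several, see Snowden \cite[Section 3]{Snowden}.

\begin{corollary}
Let $\CF$ have finite products and not be equivalent to the terminal category. Its representations over $k$ form a semisimple category if and only if $k$ has characteristic $0$ and $\widetilde\CF\simeq\bigoplus_s\vect_{\F_s}$ with every $\F_s$ finite.
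\end{corollary}
\begin{proof}
Assume semisimplicity, and take $\CF=\widetilde\CF$. Each $P_X$ has finite length, so each $k\End(X)$ is semisimple. The Cube Axiom then holds for every object, as in Theorem~\ref{converse}. Also $X\to1$ splits, by Lemma~\ref{split}(i), so there is a morphism $1\to X$. Corollary~\ref{glue} gives the form of $\CF$.

For any $s$ and $n$, the group algebra $k\mathrm{GL}_n(\F_s)$ is a quotient of $kM_n(\F_s)$, and so is semisimple. As $n!$ divides the order of this group, $k$ has characteristic $0$. The converse follows from Theorem~\ref{main} and Maschke's theorem for finite groups.
\end{proof}

\end{document}
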